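\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}

\title{\boldmath Rigidity, Lorenz Gauge, and Amplitude Relations for Towers of Color-Dual Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Mangan, Martinez, and Thomas recently extended color-kinematics duality to antisymmetric structure constants with $n$ indices.
They found a color-dual scalar theory for each $n$, and a Chern-Simons tower whose duality rests on a non-linear gauge condition of unknown validity.
For $n\geq4$ we classify all scalar vertices that obey their Jacobi identity off-shell, in any dimension and to all orders in derivatives.
Their vertex is the only Lorentz-invariant solution.
In the Chern-Simons tower beyond $n=3$, the same identity can hold only if every exchange numerator vanishes.
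Gauge invariance is instead equivalent to a weaker identity, which $SU(N_c)$ satisfies.
With respect to this identity the tower is color-dual off-shell in ordinary Lorenz gauge, at every loop order, for all odd $n$ and in every odd dimension.
A $BF$ version covers even dimensions.
The weaker identity also implies BCJ relations for $n$-valent trees at every multiplicity and in every dimension.
We construct these relations and prove that they are complete for trees with up to three vertices.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Scattering amplitudes often obey relations that are hard to see in a Lagrangian.
A leading example is the duality of Bern, Carrasco, and Johansson (BCJ), in which the kinematic numerators of a gauge theory satisfy the Jacobi identities of its color factors \cite{BCJ}.
The duality reduces the number of independent partial amplitudes, and it allows color to be traded for a second set of numerators, which turns gauge theory into gravity.

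In a few theories the Feynman rules produce such numerators directly, with all legs off-shell.
These include self-dual Yang-Mills theory \cite{MO}, two-dimensional Zakharov-Mikhailov (ZM) theory \cite{Flat}, Chern-Simons (CS) theory \cite{BJ}, and $BF$ theory \cite{BBZ}.
In the last two cases the duality follows because the numerator $b$ of the propagator is a second-order differential operator \cite{Reiterer,BJ,BBZ}.
Operators of higher order give weaker relations \cite{BKK}.
All of this work concerns cubic graphs.

Much less is known for vertices of higher valence.
Quartic graphs arise in Bagger-Lambert-Gustavsson theory, where BCJ relations have been found through ten points in three dimensions and are absent in higher dimensions \cite{BHM,HJL}.
Mangan, Martinez, and Thomas (MMT) recently proposed a Jacobi identity for antisymmetric structure constants of any rank $n$ \cite{MMT}.
They showed that a generalized ZM theory in $D=n-1$ dimensions obeys it off-shell.
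They also built a modified CS theory in $D=n$ dimensions that would obey it under a non-linear gauge condition.
They left open whether this gauge exists and whether their theories have BCJ relations.

Our goal is to turn the ZM example into a classification, to remove the condition from the CS result, and to construct the amplitude relations.
The last two steps require distinguishing two generalizations of the Jacobi identity, which we call strong and weak.
Section \ref{sec:background} reviews the strong identity, which is the one used by MMT.
Section \ref{sec:color} introduces the weak identity and finds the bilinear relations among $SU(N_c)$ color factors.
Section \ref{sec:theories} classifies the scalar solutions of the strong identity.
It then shows that the CS tower obeys the weak identity in Lorenz gauge and can obey the strong one only trivially.
Section \ref{sec:BCJ} derives the BCJ relations, and Section \ref{sec:conclusions} lists open problems.
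The longer proofs are in Appendices \ref{app:color}, \ref{app:unique}, and \ref{app:complete}.

\section{Background}
\label{sec:background}

Consider a theory whose vertices carry totally antisymmetric tensors $f^{a_1\dots a_n}$, and write $m=n-1$ throughout.
Each Feynman graph contributes a color factor $C$ and a numerator $\cN$, divided by a product $P$ of inverse scalar propagators.
Joining vertices of ranks $n$ and $n'$ gives an exchange graph with $N=n+n'-2$ legs.
It is labeled by the set $I$ of $m$ legs on the first vertex, and we define its color factor as
\begin{equation}
C(I)=\sgn(I,I^c)\, f^{a_I c}f^{c\,a_{I^c}} .
\end{equation}
Here $a_I$ lists the indices in $I$ in increasing order, and $\sgn(I,I^c)$ is the sign of the permutation that lists $I$ and then its complement.
The same sign is included in $\cN(I)$.
In this notation the identity of MMT, for $n=n'$, is
\begin{equation}
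\label{eq:strong}
\sum_{I\subset J}C(I)=0\qquad\text{for every set $J$ of $n$ legs.}
\end{equation}
This is the fundamental identity of Filippov and of Nambu mechanics \cite{Filippov,Takhtajan}, and we call it the \emph{strong identity}.
A theory is color-dual off-shell with respect to such an identity if its Feynman numerators are antisymmetric at each vertex and obey the identity, with no on-shell conditions, wherever the exchange graph occurs inside a larger graph.

Generalized ZM theory consists of massless scalars in $D=m$ dimensions with the vertex $f^{a_1\dots a_n}\varepsilon(p_1,\dots,p_m)$.
MMT proved that its numerators satisfy \eqref{eq:strong}.

Their modified CS theory uses the odd superfield $\Psi^a(x,\theta)$ of \cite{AS}, whose components are differential forms of every degree.
Its action is
\begin{equation}
\label{eq:CS}
S=\int\Big(\frac12\Psi^aQ\Psi^a+\Theta\Big),\qquad
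\Theta=\sum_{n\ \text{odd}}\frac{g_n}{n!}f^{a_1\dots a_n}\Psi^{a_1}\cdots\Psi^{a_n},
\end{equation}
where $\int=\int d^Dx\,d^D\theta$, $Q=\theta^\mu\partial_\mu$, and $D$ is odd.
MMT keep the single term $n=D$, whereas we allow any collection of odd ranks $n\geq3$.
The propagator is $b/\Box$, with
\begin{equation}
\label{eq:b}
b=\partial^\mu\frac{\partial}{\partial\theta^\mu},\qquad b^2=0,\qquad bQ+Qb=\Box,\qquad \int (bX)Y=(-1)^{|X|}\int X\,bY .
\end{equation}
MMT found that the numerators would obey \eqref{eq:strong} if the fields satisfied
\begin{equation}
\label{eq:MMTgauge}
b(\Psi_1\cdots\Psi_{n-2})=0 ,
\end{equation}
which reduces to Lorenz gauge, $b\Psi=0$, when $n=3$.

\section{Strong and weak color relations}
\label{sec:color}

The strong identity leaves little room for color.
For real $f$ with $n\geq4$, finitely many colors, and a positive color metric, every solution is a linear combination of the Levi-Civita symbols of mutually orthogonal $n$-dimensional subspaces \cite{Nagy}.

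For odd ranks there is a second generalization of the Jacobi identity, in which all legs are antisymmetrized,
\begin{equation}
\label{eq:weak}
\sum_{|I|=m}C(I)=0 .
\end{equation}
We call this the \emph{weak identity}.
It defines the higher-order Lie algebras of \cite{HW,AP}.
Summing \eqref{eq:strong} over $J$ gives \eqref{eq:weak}, and the two agree for $n=n'=3$.
For even $n=n'$ the weak identity is empty, since $C(I^c)=-C(I)$.
For odd $n=n'$ one has $C(I^c)=C(I)$.

The weak identity is solved by ordinary gauge groups \cite{AP}.
For $SU(N_c)$ one takes
\begin{equation}
\label{eq:SUN}
f^{a_1\dots a_n}\propto\sum_{\sigma\in S_n}\sgn(\sigma)\Tr(T^{a_{\sigma_1}}\cdots T^{a_{\sigma_n}}),
\end{equation}
which is non-zero for odd $3\leq n\leq 2N_c-1$.
These tensors obey
\begin{equation}
\label{eq:refined}
\sum_{|I|=m,\ i\notin I}C(I)=0\qquad\text{for every leg $i$.}
\end{equation}
Summing over $i$ gives \eqref{eq:weak}, and for $n=n'$ the two statements are equivalent.
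Appendix \ref{app:color} proves \eqref{eq:refined} and shows that, for $N_c\geq N$, there are no other linear relations among the exchange color factors of given ranks.
Numerators that satisfy \eqref{eq:refined} therefore satisfy every such relation.
The five-index tensor of $SU(3)$ is presented in \cite{MMT} as a solution of the strong identity, but the same appendix shows that it is not one.

\section{Color-dual theories}
\label{sec:theories}

We now determine which of the two identities the scalar and CS theories can support.

\subsection{Generalized Zakharov-Mikhailov theory}
\label{sec:ZM}

Consider scalars $\phi^a$ in any dimension $D$, with a canonical kinetic term and the vertex $f^{a_1\dots a_n}W(p_1,\dots,p_n)$.
We allow $W$ to be any formal power series in momenta that sum to zero, and we do not assume Lorentz invariance.
Bose symmetry makes $W$ totally antisymmetric.

Our first result is the following classification.
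\emph{For $n\geq4$, a non-zero vertex obeys the strong identity off-shell if and only if}
\begin{equation}
\label{eq:class}
W=\det\big[e^i(p_l)\big]_{i,l=1}^{m}\ \exp\sum_{i=1}^n h(p_i),
\end{equation}
\emph{where $e^1,\dots,e^m$ are linearly independent covectors and $h$ is an odd power series.
If $W$ is Lorentz invariant, then $D=n-1$ and $W$ is a constant multiple of $\varepsilon(p_1,\dots,p_m)$.}

Because $h$ is odd, the redefinition $\phi(p)\to e^{-h(p)}\phi(p)$ preserves the kinetic term and removes the exponential.
Every solution is thus the MMT vertex acting along $m$ directions.
In particular, there is no solution for $D<n-1$ and no analog of the Moyal deformation that exists for $n=3$.

Parts of this statement have precedents in Nambu mechanics.
A Nambu bracket that is assumed to be of first order in each argument is known to be a determinant \cite{AG}.
Certain natural deformations of it were excluded in \cite{Hoppe}, and on compact manifolds its rigidity was inferred in \cite{CHT} from that of volume-preserving vector fields \cite{LR}.
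Here we assume nothing about the order or form of the leading term, and we allow any number of extra dimensions.
The proof is in Appendix \ref{app:unique}.
It shows first that the identity forces the leading term to be linear in each momentum, and then that $SL(m)$ covariance makes every correction a field redefinition.

The weak identity is less restrictive.
For odd $n$, let $W=\omega(p_1,\dots,p_m)$, where $\omega$ is any constant $m$-form in any dimension.
Then
\begin{equation}
\label{eq:forms}
\sum_I\cN(I)\propto(\omega\wedge\omega)(p_1,\dots,p_{2m})=0,
\end{equation}
because the momenta are linearly dependent.
These are the constant generalized Poisson structures of \cite{APP}.
They include generalized ZM theory in every even dimension, which may now be given $SU(N_c)$ color.
In four dimensions its interaction is $\varepsilon^{\mu\nu\rho\sigma}\Tr(\phi\,\partial_\mu\phi\,\partial_\nu\phi\,\partial_\rho\phi\,\partial_\sigma\phi)$, the first term of the Wess-Zumino-Witten action.

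\subsection{Modified Chern-Simons theory}
\label{sec:CS}

We begin by finding the color identity that gauge invariance requires.
Let $\partial_a$ with a Latin index denote the left derivative with respect to $\Psi^a$, and set $F^a=\partial_a\Theta$ and $E^a=Q\Psi^a+F^a$.
A general variation of \eqref{eq:CS} is $\delta S=\int\delta\Psi^aE^a$, and the gauge transformation of \cite{MMT} is
\begin{equation}
\label{eq:gauge}
\delta\Psi^a=Q\Omega^a-\Omega^c\partial_cF^a ,
\end{equation}
with $\Omega$ even.
Both $Q\Psi^aQ\Psi^a=Q(\Psi^aQ\Psi^a)$ and $Q\Psi^aF^a=Q\Theta$ are total derivatives, so
\begin{equation}
\label{eq:master}
\int E^aE^a=\int F^aF^a .
\end{equation}
Shifting $\Psi$ by $\epsilon\Omega$, with $\epsilon$ an odd constant, changes $E^a$ by $-\epsilon$ times \eqref{eq:gauge}.
Applying this shift to \eqref{eq:master} gives
\begin{equation}
\delta S=-\frac12\int\Omega^c\,\partial_c(F^aF^a).
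\end{equation}
The fields anticommute, so the coefficients of the polynomial $F^aF^a$ are the sums in \eqref{eq:weak}.
Hence \emph{the action is gauge invariant for all couplings if and only if the weak identity holds for every pair of ranks}.

The vanishing of \eqref{eq:master} is the classical master equation, and \eqref{eq:CS} is then a $\mathbb{Z}_2$-graded version of the construction in \cite{AKSZ}.
Its standard gauge fixing is the Lorenz condition $b\Psi=0$, which gives the propagator $b/\Box$ \cite{AS,BBZ}.
The condition is linear, and $\Omega=-\Box^{-1}b\Psi$ removes a violation of it at leading order.

Our second result is that this gauge suffices.
\emph{In Lorenz gauge the numerators of \eqref{eq:CS} obey \eqref{eq:refined}, and hence the weak identity, off-shell.
This holds for every pair of odd ranks, in every odd dimension, and at every loop order.}

Each vertex is a product of anticommuting fields, so antisymmetry is automatic.
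The exchange numerator is $\cN(I)=\sgn(I,I^c)\int b(\Psi_I)\Psi_{I^c}$, where $\Psi_I$ is the ordered product of the color-stripped fields in $I$.
To dispose of the signs, introduce odd constants $\xi_i$ and commuting fields $x_i=\xi_i\Psi_i$.
For a subset of any size define
\begin{equation}
\nu(I)=\int b(x_I)\,x_{I^c}=\pm\,\xi_1\cdots\xi_N\,\cN(I),
\end{equation}
where the sign depends on $I$ only through $|I|$.
The two derivatives in $b$ act on one field or on two, so
\begin{equation}
\label{eq:quadratic}
\nu(I)=\sum_{k\in I}v_k+\sum_{\substack{k,l\in I\\ k<l}}w_{kl},\qquad \nu(I)=\nu(I^c).
\end{equation}
Here $v_k=\nu(\{k\})$ and $w_{kl}=\nu(\{k,l\})-v_k-v_l$ do not depend on $I$, and the second equation follows from \eqref{eq:b}.

In Lorenz gauge $v_k=0$.
Each pair of legs other than $i$ lies in $\binom{N-3}{m-2}$ of the sets that avoid $i$.
Therefore
\begin{equation}
\label{eq:CSproof}
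\sum_{|I|=m,\ i\notin I}\nu(I)=\binom{N-3}{m-2}\,\nu(\{i\}^c)=\binom{N-3}{m-2}\,v_i=0 .
\end{equation}

Now embed the exchange in any graph, at fixed loop momenta.
Each of its legs ends on an external Lorenz-gauge field or on a propagator.
By \eqref{eq:b}, the propagator is annihilated by $b$ at either end.
The rest of the graph therefore supplies an element of $\ker b\otimes\dots\otimes\ker b$, even when two of the legs are joined to each other.
Since \eqref{eq:CSproof} is multilinear, it holds in every graph, with the ghosts included in $\Psi$.
This completes the proof.

For $n=n'=3$ this recovers \cite{BJ}.
The operations $b(x_1\cdots x_k)$ on $\ker b$ are those of Getzler's gravity algebra \cite{Getzler}, and \eqref{eq:quadratic} is an integrated form of its structure.
What we add is their identification with the numerators of the tower.

Passing to the weak identity cannot be avoided.
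\emph{For odd $n=n'\geq5$, if the numerators of any $2m$ superfields obey the strong identity, then all of them vanish.}
No gauge condition is assumed here.
Taking complements in \eqref{eq:strong} gives $\sum_{I\supset A}\nu(I)=0$ for every set $A$ of $m-1$ legs.
Summing over such sets extends this to every smaller $A$, and in particular to $|A|\leq2$.
As a function on $m$-element sets, $\nu$ is then orthogonal to the indicator functions of $I\supset A$ with $|A|\leq 2$.
By \eqref{eq:quadratic} it also lies in their span, so $\nu=0$.

Thus \eqref{eq:MMTgauge} can enforce the strong identity only by setting every term in it to zero.
The Lorenz-gauge numerators do not vanish.
To see this, take plane waves whose $\theta$ dependence is $p_1^\mu\frac{\partial}{\partial\theta^\mu}(\theta^1\cdots\theta^D)$ for leg 1, $e\cdot\theta$ for leg 2, $e'\cdot\theta$ for leg 3, and constant for the others, with $e\cdot p_2=e'\cdot p_3=0$.
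If $I$ contains leg 2 but neither 1 nor 3, then $\cN(I)\propto(e'\cdot p_1)\sum_{k\in I}e\cdot p_k$.

\subsubsection{Even dimensions}

The same construction works in any dimension with the action $S=\int B^aE^a$, where $B$ has the Grassmann parity of $D$.
The weak identity gives $F^c\partial_cF^a=-\frac12\partial_a(F^cF^c)=0$.
Differentiating this once more, one finds that \eqref{eq:gauge} implies $\delta E^a=-\Omega^dE^c\partial_c\partial_dF^a$, which is compensated by $\delta B^c=B^a\Omega^d\partial_c\partial_dF^a$.
The Bianchi identity $QE^a=E^c\partial_cF^a$ provides the gauge symmetry of $B$.

In the gauge $b\Psi=bB=0$, the propagator $b/\Box$ joins $B$ to $\Psi$, and every vertex has one $B$ leg.
An exchange graph therefore has exactly one outer $B$ leg, which we call $i$.
The color relation sums over the sets $I$ that avoid $i$.
The corresponding sum of numerators vanishes for each $|I|$ by \eqref{eq:CSproof}, whose derivation did not use the parity of $D$.
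These $BF$ towers are thus color-dual off-shell as well.

\subsubsection{CS $\otimes$ ZM}

The weak identity is also enough for a consistent double copy.
Replacing the color tensor in \eqref{eq:CS} by the scalar vertex $\omega$ of \eqref{eq:forms} gives
\begin{equation}
S=\int\Big(\frac12\Psi Q\Psi+\frac1n\Psi F\Big),\qquad F=\omega^{\mu_1\dots\mu_m}\partial_{\mu_1}\Psi\cdots\partial_{\mu_m}\Psi .
\end{equation}
Again $\delta S=\int\delta\Psi\,E$ with $E=Q\Psi+F$.
We have $n\int Q\Psi\,F=\int Q(\Psi F)=0$, and $F^2$ is a total derivative, so $\int E^2=0$.
The shift $\Psi\to\Psi+\epsilon\Omega$ then shows that this local action has the gauge symmetry
\begin{equation}
\delta\Psi=Q\Omega-m\,\omega^{\mu_1\dots\mu_m}\partial_{\mu_1}\Omega\,\partial_{\mu_2}\Psi\cdots\partial_{\mu_m}\Psi .
\end{equation}

\section{Amplitude relations}
\label{sec:BCJ}

Consider a massless theory with vertices of a single odd rank $n$, whose color factors and numerators obey the weak identity.
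The scalar theories of \eqref{eq:forms} are examples.
A tree with $j\geq1$ propagators has $N=(j+1)(n-2)+2$ legs.
Rooting it at leg $N$ turns it into a word $T$ of nested $m$-entry brackets in the letters $1,\dots,N-1$.
Each propagator corresponds to an inner bracket and is labeled by the set $L$ of letters inside it.

We call a function $X(T)$ a \emph{Jacobi function} if it is antisymmetric in the entries of each bracket and satisfies
\begin{equation}
\label{eq:treeJacobi}
\sum_{|I|=m}\sgn(I,I^c)\,X\big(\cdots[[y_I],y_{I^c}]\cdots\big)=0
\end{equation}
for all subwords $y_1,\dots,y_{2m-1}$.
Both $C$ and $\cN$ are Jacobi functions.
Choose a basis of trees $B$ modulo these relations, so that $X(T)=\sum_BM_{TB}X(B)$ for every Jacobi function.
As in the cubic and quartic cases \cite{DDM,HJL}, this defines partial amplitudes,
\begin{equation}
\sum_T\frac{C(T)\cN(T)}{P_T}=\sum_BC(B)A_B,\qquad A_B=\sum_T\frac{M_{TB}\,\cN(T)}{P_T}.
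\end{equation}

By an \emph{array} we mean a symmetric $N\times N$ matrix $w_{kl}$ with zero diagonal and zero row sums.
Let $w(L)$ be the sum of $w_{kl}$ over pairs $k<l$ in $L$.
Then $w(L)=w(L^c)$, and this vanishes when $L$ is a single leg.
On-shell, $s_{kl}=2p_k\cdot p_l$ is an array, and $s(L)$ is the inverse propagator.
We assume that no propagator is singular.

Our third result is that, \emph{in any dimension and for any arrays $w_1,\dots,w_{j-1}$,}
\begin{equation}
\label{eq:BCJ}
\sum_B\alpha(B)\,A_B=0,\qquad
\alpha(T)=\pm\det\big[w_r(L_e)\big]_{r,e=1}^{j},\qquad w_j=s,
\end{equation}
\emph{where $L_1,\dots,L_j$ label the propagators of $T$ and the sign is fixed by \eqref{eq:alpha} below.
Every partial amplitude appears with non-zero coefficient in one of these relations.}

The strategy is to show that the shift $C\to C+\alpha$ preserves both the color relations and the amplitude.
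For cubic graphs this is the color-factor symmetry of \cite{BN}.
The determinants are residues of logarithmic forms on the moduli space of punctured spheres, which were used for cubic graphs in \cite{Mizera}.

Introduce anticommuting symbols $\xi_k$ and $\eta_L$.
Let $\mu(T)$ be the product obtained by reading $T$ from left to right, writing $\xi_k$ for each letter and $\eta_L$ for the opening of each inner bracket.
Since $m$ is even, every entry of a bracket is odd, and so $\mu$ is antisymmetric in each bracket.
With $\iota_w=\sum_Lw(L)\,\partial/\partial\eta_L$, define $\alpha$ by
\begin{equation}
\label{eq:alpha}
\iota_{w_1}\cdots\iota_{w_j}\,\mu(T)=\alpha(T)\,\xi_1\cdots\xi_{N-1}.
\end{equation}
The trees $T_I$ in \eqref{eq:treeJacobi} share all propagators but one, which we label $L(I)$.
Reordering the odd entries gives
\begin{equation}
\label{eq:mu}
\mu(T_I)=\sgn(I,I^c)\,\eta_{L(I)}\,\rho,
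\end{equation}
where the monomial $\rho$ does not depend on $I$.

We first show that $\alpha$ is a Jacobi function.
Let $Y_k$ be the set of letters in $y_k$, and let $Y$ be their union.
Counting pairs of letters gives, for every array,
\begin{equation}
\sum_Iw(L(I))=\binom{2m-3}{m-2}w(Y)+\left[\binom{2m-2}{m-1}-\binom{2m-3}{m-2}\right]\sum_kw(Y_k).
\end{equation}
Each of $Y$ and $Y_k$ either labels a shared propagator or corresponds to an external leg, in which case $w$ vanishes on it.
By \eqref{eq:mu}, the sum \eqref{eq:treeJacobi} for $\alpha$ is then a determinant in which one column is a linear combination of the others.
It therefore vanishes.

Next let $\mathbf{N}=\sum_T\cN(T)\mu(T)$, with one word chosen for each tree, and let $\Delta=\sum_L\partial/\partial\eta_L$.
By \eqref{eq:mu}, the coefficients of $\Delta\mathbf{N}$ are the sums \eqref{eq:treeJacobi}, so $\Delta\mathbf{N}=0$.
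The substitution $R:\eta_L\to\eta_L/s(L)$ supplies the propagators and satisfies $\iota_sR=R\Delta$.
Hence
\begin{equation}
\sum_T\frac{\alpha(T)\cN(T)}{P_T}\,\xi_1\cdots\xi_{N-1}
=\iota_{w_1}\cdots\iota_{w_{j-1}}\iota_sR\,\mathbf{N}
=\iota_{w_1}\cdots\iota_{w_{j-1}}R\,\Delta\mathbf{N}=0 .
\end{equation}
Inserting $\alpha(T)=\sum_BM_{TB}\alpha(B)$ proves \eqref{eq:BCJ}.

Finally, fix a basis tree $B$ and one of its propagators.
Choose legs $k,k'$ in two different branches at one end of it, and legs $l,l'$ in two different branches at the other.
Let $w_{kk'}=w_{ll'}=1$ and $w_{kl}=w_{k'l'}=-1$, with all other independent entries zero.
This array equals one on the chosen propagator.
It vanishes on the others, since each of them cuts off at most one of the four legs.
Using such arrays for $L_1,\dots,L_{j-1}$ gives $\alpha(B)=\pm s(L_j)\neq0$, as claimed.

Appendix \ref{app:complete} shows that \emph{for $j\leq2$ these are all the linear relations valid for arbitrary Jacobi numerators}.
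There is one relation for $j=1$, and there are $N(N-3)/2-1$ for $j=2$.
For $n=3$ these are the familiar counts of one and four.
For $n=5$ there is one relation among 34 partial amplitudes at eight points, and there are 43 among 5446 at eleven points.

For $SU(N_c)$ and $j=1$, the coefficients $A(\sigma)$ of the single traces obey
\begin{equation}
\label{eq:traceBCJ}
\sum_{\sigma\in S_{2n-2}}\sgn(\sigma)\,s_{\sigma_1\sigma_2}\,A(\sigma)=0 .
\end{equation}
Indeed, $A(\sigma)$ is proportional to \eqref{eq:tracecoef} below with $r(I)=\cN(I)/s(I)$.
The average of $s_{kl}$ is $s(I)/\binom m2$ over pairs on one side of $I$, and $-2s(I)/m^2$ over pairs on opposite sides.
The sum over $\sigma$ therefore cancels each propagator and leaves a multiple of $\sum_I\cN(I)=0$.

\section{Conclusions and future directions}
\label{sec:conclusions}

The two generalizations of the Jacobi identity behave very differently.
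For $n\geq4$, the strong identity admits only the scalar vertex of MMT, and it admits no non-zero exchange numerator in the CS tower.
The weak identity is the one required by gauge invariance and obeyed by $SU(N_c)$.
With it, the CS and $BF$ towers are color-dual off-shell in Lorenz gauge, with no link between rank and dimension.
It also yields BCJ relations at every multiplicity.

Several questions remain.
The CS and $BF$ results concern Feynman integrands of topological theories that conserve ghost number only modulo two, and we have not studied their regularization or observables.
Is there a propagating gauge theory with the same duality?
We proved that \eqref{eq:BCJ} is complete only through three vertices, and we determined the $SU(N_c)$ color relations only for two.
Do both statements extend to all trees?
Finally, our amplitude relations require odd $n$, so they do not explain the three-dimensional relations of \cite{HJL}.
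It would be interesting to find an all-multiplicity formula for those as well.

\appendix
\section{Relations among $SU(N_c)$ color factors}
\label{app:color}

Take odd ranks $n\leq n'$, so that $m$ and $N$ are even and $2m\leq N$.
An antisymmetrized product of an even number of generators is traceless, so the $1/N_c$ term in the Fierz identity drops out.
Thus $C(I)$ is proportional to the sum of $\sgn(\sigma)\Tr(T^{a_{\sigma_1}}\cdots T^{a_{\sigma_N}})$ over all $\sigma$ with $\{\sigma_1,\dots,\sigma_m\}=I$.
A cyclic shift is an odd permutation.
In a combination $\sum_Ir(I)C(I)$, the coefficient of the trace with ordering $\sigma$ is therefore
\begin{equation}
\label{eq:tracecoef}
\sgn(\sigma)\sum_{t=0}^{N-1}(-1)^t\,r(\{\sigma_{t+1},\dots,\sigma_{t+m}\}),
\end{equation}
with positions read cyclically.
If $r(I)$ is the indicator of $i\notin I$, then $N-m$ consecutive terms contribute and they cancel.
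This proves \eqref{eq:refined}.

Conversely, for $N_c\geq N$ the traces are linearly independent, as one sees by evaluating them on the matrix units $E_{12},E_{23},\dots,E_{N1}$.
Any relation must then make \eqref{eq:tracecoef} vanish for all $\sigma$.
Exchanging two adjacent legs $k$ and $l$ changes only two terms of the sum, and it gives
\begin{equation}
r(A\cup k)-r(A\cup l)=r(A'\cup k)-r(A'\cup l)
\end{equation}
for all disjoint sets $A,A'$ of $m-1$ other legs.

If $n=n'$, we may assume $r(I)=r(I^c)$.
The two sides are then opposite, so both vanish and $r$ is constant.
If $n<n'$, any two choices of $A$ are linked by a chain of successively disjoint sets, so the difference is independent of $A$.
It follows that $r(I)=\sum_{k\in I}r_k$ for some numbers $r_k$.
In either case the relation is a linear combination of \eqref{eq:refined}.

For $SU(3)$, the components listed in \cite{MMT} include $f^{13468}=f^{13578}=f^{12678}=\frac12$ and $f^{12458}=-\frac12$.
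Evaluate \eqref{eq:strong} with colors $(1,3,5,6,8)$ on $J$ and $(1,2,8)$ on the remaining legs.
Only two terms survive, and they give
\begin{equation}
f^{13468}f^{45128}+f^{13578}f^{76128}=-\frac12 .
\end{equation}
The strong identity fails, in agreement with \cite{Nagy}.

\section{Uniqueness of the scalar vertex}
\label{app:unique}

This appendix proves \eqref{eq:class}.
We work over the complex numbers with $m\geq3$.
Let $p=(p_1,\dots,p_m)$ and $q=(q_1,\dots,q_{m-1})$ be lists of momenta with sums $\bar p$ and $\bar q$, and let $p^{(i)}$ be the list $p$ with $p_i$ replaced by $p_i+\bar q$.
Set $V(p)=W(p,-\bar p)$.
Total antisymmetry means that $V$ is antisymmetric and that
\begin{equation}
\label{eq:cyclic}
V(k,q)=-V(-k-\bar q,q).
\end{equation}
Let the legs in $J$ carry the momenta $-\bar p-\bar q,p_1,\dots,p_m$, and let the others carry $q$.
By total antisymmetry the strong identity becomes
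\begin{equation}
\label{eq:FI}
V(\bar p,q)\,V(p)=\sum_{i=1}^mV(p_i,q)\,V(p^{(i)}).
\end{equation}

For a function $h$ of one momentum, write $\delta h=h(\bar p)-\sum_ih(p_i)$.
If $h\neq0$ is homogeneous of degree $g$, then $\delta h=0$ only for $g=1$, as one sees by setting all $p_i$ equal.
Multiplying $V$ by $e^{\delta h}$ multiplies all terms of \eqref{eq:FI} by a common factor, so it maps solutions to solutions.
If $h$ is odd, then $\delta h=-\sum_{i=1}^nh(p_i)$ is totally symmetric.

Let $\omega$ be the non-zero homogeneous part of $V$ of lowest degree.
It satisfies \eqref{eq:cyclic} and \eqref{eq:FI} by itself.
For fixed $q$ and a polynomial $u$, define
\begin{equation}
\mathcal{D}u=u(\bar p)\,\omega(p)-\sum_iu(p_i)\,\omega(p^{(i)}).
\end{equation}
If $u$ has degree $g$ and top homogeneous part $u_g$, then $\mathcal{D}u$ has degree at most $g+\deg\omega$ in $p$, and its part of that degree is $\omega\,\delta u_g$.
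We use this observation repeatedly.

\paragraph{The leading term is a form.}
Let $\ell=\omega(\cdot,q)$.
Equation \eqref{eq:FI} says that $\mathcal{D}\ell=0$, so $\ell$ has degree at most one.
Thus $\omega$ has degree at most one in each argument.
Antisymmetry excludes terms that omit two arguments, so $\omega$ has total degree $m$ or $m-1$.
In the second case $\chi(q)=\omega(0,q)$ is an $(m-1)$-form, and
\begin{equation}
\omega(k,q)=\chi(q)+\sum_i(-1)^i\chi(k,q_1,\dots,\widehat{q_i},\dots,q_{m-1}).
\end{equation}
This gives $\omega(-\bar q,q)=m\chi(q)$, while \eqref{eq:cyclic} gives $-\chi(q)$.
Hence $\chi=0$, and $\omega$ must be an $m$-form.

\paragraph{The form is a determinant.}
For an $m$-form, \eqref{eq:FI} reduces to $\ell\wedge\iota_{\bar q}\omega=0$, where $\iota$ denotes contraction.
We have $\ell=\omega(\cdot,q_1,\dots,q_{m-2},\bar q)$, and these arguments can be chosen independently.
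The condition is therefore
\begin{equation}
\label{eq:plucker}
\omega(\cdot,v_1,\dots,v_{m-1})\wedge\iota_{v_l}\omega=0
\end{equation}
for all vectors $v_1,\dots,v_{m-1}$ and each $l$.

Choose $e_1,\dots,e_m$ with $\omega(e_1,\dots,e_m)=1$.
Let $e^i$ be the covector obtained by leaving the $i$th slot open, so that $e^i(e_l)=\delta^i_l$.
Let $K$ be the common kernel of the $e^i$.
By \eqref{eq:plucker}, $e^i\wedge\iota_{e_l}\omega=0$ for $i\neq l$, so $\iota_{e_l}\omega$ is proportional to $\bigwedge_{i\neq l}e^i$.
It follows that $\omega'=\omega-e^1\wedge\dots\wedge e^m$ is annihilated by every $\iota_{e_l}$.

Now take $v=(e_2+\kappa,e_3,\dots,e_m)$ with $\kappa\in K$.
Since $m\geq3$, the vector $e_3$ is present, and so $\omega(\cdot,v)=e^1$.
Then \eqref{eq:plucker} gives $e^1\wedge\iota_\kappa\omega'=0$, and contracting with $e_1$ gives $\iota_\kappa\omega'=0$.
Hence $\omega=e^1\wedge\dots\wedge e^m$.

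Conversely, such a form satisfies $\ell\wedge\omega=0$ and $\ell(\bar q)=0$, and therefore $\ell\wedge\iota_{\bar q}\omega=0$.
This shows that every vertex \eqref{eq:class} is a solution.

\paragraph{Corrections are field redefinitions.}
Let $U$ be the next non-zero homogeneous part of $V$, of degree $d>m$, and let $u=U(\cdot,q)$.
The terms of total degree $m+d$ in \eqref{eq:FI} are
\begin{equation}
\label{eq:linear}
\mathcal{D}u=\sum_i\ell(p_i)\big[U(p^{(i)})-U(p)\big].
\end{equation}
The right side has degree at most $d$ in $p$, so $u$ has degree at most $d-m$.
Comparing the parts of degree $d$ gives
\begin{equation}
\label{eq:XU}
XU\in\omega\,\mathcal{H},\qquad X=\sum_i\ell(p_i)\,\bar q\cdot\frac{\partial}{\partial p_i},
\end{equation}
where $\mathcal{H}$ is the space of all $\delta h$ with $h$ homogeneous of degree $d-m$.

The operator $X$ is the infinitesimal action of the linear map $k\mapsto\ell(k)\bar q$.
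Take $\bar q=e_l+\kappa$, and let $q_1,\dots,q_{m-2}$ be the vectors $e_r$ with $r\neq i,l$.
By linearity, \eqref{eq:XU} then holds for the maps $k\mapsto e^i(k)e_l$ with $i\neq l$ and $k\mapsto e^i(k)\kappa$.
These generate a group $G$ consisting of $SL(m)$ and the shears into $K$, and $G$ preserves $\omega$.

By \eqref{eq:XU}, $U$ is $G$-invariant on the hypersurface $\omega(p)=0$.
A generic point of this hypersurface can be moved by $G$ to $(e_1,\dots,e_{m-1},\sum_{i<m}a_ie_i+\kappa)$.
Acting with $\operatorname{diag}(t,\dots,t,t^{1-m})$ and sending $t\to0$ shows that the value of $U$ there is $U(0,\dots,0,\kappa)$.
This vanishes by antisymmetry, since $m\geq3$.
The determinant is irreducible, so $U=\omega Z$ for a polynomial $Z$ with $XZ\in\mathcal{H}$.

The space $\mathcal{H}$ is a $GL(D)$ subrepresentation of the homogeneous polynomials of degree $d-m$, so it has an invariant complement.
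Write $Z=\delta h+Z'$ with $Z'$ in that complement.
Then $XZ'$ lies in both spaces and must vanish, so $Z'$ is $G$-invariant.
The group $G$ moves any list with $\omega(p)\neq0$ to $(\omega(p)e_1,e_2,\dots,e_m)$.
Hence $Z'=c\,\omega^r$ with $r\geq1$, where $c$ may be zero.

Since $\omega e^{t\delta h}$ solves \eqref{eq:FI} for all $t$, the term $\omega\,\delta h$ solves \eqref{eq:linear}, and therefore so does $c\,\omega^{r+1}$.
Rescale $q_1$ by $t$ at fixed $\bar q$, which is possible for $m\geq3$.
This sends $\ell\to t\ell$, so the left side of \eqref{eq:linear} scales as $t^{r+1}$ and the right side as $t$.
Thus $c\,\mathcal{D}(\ell^{r+1})=0$.
But $\delta(\ell^{r+1})\neq0$ whenever $\ell\neq0$, and so $c=0$.

We conclude that $U=\omega\,\delta h$.
Condition \eqref{eq:cyclic} now says that $h(k)+h(-k)$ is invariant under translations of $k$, so $h$ is odd.
Then $Ve^{-\delta h}$ is a totally antisymmetric solution that agrees with $\omega$ through degree $d$.
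Repeating the argument degree by degree proves \eqref{eq:class}.

If $W$ is Lorentz invariant, then $K$ is a proper invariant subspace of the vector representation.
This representation is irreducible for $D\geq3$, so $K=0$ and $D=m$.
Because $\delta$ is injective in degrees above one, each non-linear homogeneous part of $h$ is invariant.
It is then a polynomial in $p^2$, and being odd it vanishes.
The linear part of $h$ drops out by momentum conservation.

\section{Completeness of the amplitude relations}
\label{app:complete}

Suppose that $\sum_B\alpha(B)A_B=0$ for all Jacobi numerators, at fixed kinematics.
The coefficients $\alpha(B)$ extend uniquely to a Jacobi function, and the assumption says that $\alpha(T)/P_T$ is orthogonal to every Jacobi function.

For $j=1$, the Jacobi functions are the vectors whose entries sum to zero, once the signs in $\mu$ are absorbed.
Hence $\alpha$ is proportional to $s(L)$, which is the single relation in \eqref{eq:BCJ}.

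For $j=2$ we have $N=3m-1$.
A tree is specified by the two disjoint $m$-element sets $A,A'$ of legs on its end vertices.
The trees are thus the edges of the Kneser graph, whose vertices are the $m$-element sets, with disjoint sets adjacent.
This graph is connected.
Label each $\eta$ by the $m$-element side of its propagator.
The condition $\Delta\mathbf{N}=0$ then identifies Jacobi functions with antisymmetric functions $x(A,A')$ obeying $\sum_{A'}x(A,A')=0$, that is, with conserved flows on the graph.
For $n=5$ the graph has 330 vertices and 5775 edges, which gives the 5446 partial amplitudes quoted above.

The orthogonal complement of the conserved flows consists of gradients.
Therefore
\begin{equation}
\alpha(A,A')=s(A)\gamma(A')-s(A')\gamma(A)
\end{equation}
for some function $\gamma$, which is unique up to adding a multiple of $s$.
Let $\mathsf{K}$ be the adjacency matrix.
Counting pairs in $A^c$ shows that every array satisfies $\mathsf{K}w=\lambda w$ with $\lambda=\binom{2m-3}{m-2}$.
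Conservation of the flow $\alpha$ is then equivalent to $\mathsf{K}\gamma=\lambda\gamma$.

The eigenvalues of this Kneser graph are $(-1)^i\binom{2m-1-i}{m-i}$ for $i=0,\dots,m$, with multiplicities $\binom Ni-\binom N{i-1}$ \cite{GR}.
They are distinct, and $\lambda$ corresponds to $i=2$.
Its eigenspace has dimension $N(N-3)/2$, which is also the dimension of the space of arrays.

It remains to check that an array is determined by its values $w(A)$.
If these all vanish, then comparing sets that differ by exchanging $k$ and $l$ shows that $w_{kr}-w_{lr}$ sums to zero over any $m-1$ other legs $r$.
Hence $w_{kr}=w_{lr}$, so all off-diagonal entries are equal, and the row sums force them to vanish.
Thus $\gamma$ comes from an array.
Every relation is therefore of the form \eqref{eq:BCJ}, and exactly $N(N-3)/2-1$ of them are independent.

\end{document}
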